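\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amssymb, euscript}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OOO}{\mathcal O}
\newcommand{\HHH}{{\EuScript{H}}}
\newcommand{\LLL}{{\EuScript{L}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corollary}[subsection]{Corollary}

\title[Rationality of Fano-Enriques threefolds]
{On the rationality of Fano-Enriques threefolds with canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $U$ be a Fano-Enriques threefold with arbitrary canonical
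singularities. We show that $U$ is rational if its genus is at least
$6$. The bound is sharp, and all non-rational threefolds of genus $5$
lie in one explicit family. Consequently, a non-degenerate threefold in
$\PP^N$, $N\ge 5$, whose hyperplane sections are birational to Enriques
surfaces is rational unless it is a scroll.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the rationality problem for threefolds that have
an Enriques surface as a hyperplane section. The problem goes back to
G.~Fano \cite{Fano}.

By a \textit{Fano-Enriques threefold} we mean a pair $(U,A)$ of the
following kind. The variety $U$ is a projective threefold with canonical
singularities, $A$ is an ample Cartier divisor which is an Enriques
surface with at worst Du Val singularities, and $K_U+A$ has order two in
$\Cl U$. Its \textit{genus} is $g:=A^3/2+1$. The singularities of $U$
need not be isolated. By \cite{Ch96} this class contains every normal
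threefold, other than a generalized cone, on which a smooth Enriques
surface is an ample Cartier divisor.

We call $U$ \textit{special} if $U=V/\tau$, where
$V\subset\PP(1,1,1,1,2,2)$ and $\tau$ are given by
\begin{equation}
\label{eq-special}
\begin{gathered}
q(z_0,\dots,z_3)=\epsilon x,\qquad x^2-y^2=f(z_0,\dots,z_3),
\\
\tau\colon (z_0:z_1:z_2:z_3:x:y)\longmapsto (z_0:z_1:-z_2:-z_3:x:-y).
\end{gathered}
\end{equation}
Here $\epsilon\in\CC$, and $q$, $f$ are $\tau$-invariant forms of degrees
$2$ and $4$. Special threefolds have genus $5$. For $\epsilon\ne0$ the
variety $V$ is a quartic double solid.

Our main result is as follows.

\begin{theorem}
\label{th-main}
A non-rational Fano-Enriques threefold has genus at most $5$, and this
bound is attained. Moreover, every non-rational Fano-Enriques threefold
of genus $5$ is special.
\end{theorem}

\begin{corollary}
\label{cor-main}
Let $X\subset\PP^N$, $N\ge5$, be an irreducible non-degenerate threefold
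with arbitrary singularities. Assume that a general hyperplane section of
$X$ is birational to an Enriques surface. Then either $X$ is rational, or
$X$ is a scroll, i.e., it is swept out by a family of lines which is
birationally parametrized by a hyperplane section.
\end{corollary}

Fano claimed that the threefolds he considered have genus $4$, $6$, $7$,
$9$ or $13$, and that those of genus greater than $4$ are rational. His
list is incomplete, but by Corollary \ref{cor-main} his conclusion on
rationality holds in full generality. The sharp bound $g\le17$ for smooth
$A$ is due to Prokhorov \cite{P07} and to Knutsen, Lopez and Mu\~noz
\cite{KLM}.

Earlier work on rationality concerns mainly terminal singularities. Bayle
\cite{Bayle} and Sano \cite{Sano95} showed that Fano-Enriques threefolds
with terminal cyclic quotient singularities form fourteen families.
Minagawa \cite{Minagawa} showed that every terminal Fano-Enriques
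threefold deforms to one of these. The Bayle-Sano threefolds of genus at
least $6$ are rational \cite{Ch97}. The Enriques sextic in $\PP^4$, of
genus $4$, is not rational when it is general \cite{PBV}, and indeed
whenever its canonical cover is smooth \cite[Th. 6.1]{CKPZ}. So the
condition $N\ge5$ above is necessary. The birational geometry of the
Bayle-Sano threefolds was studied further by Sarikyan \cite{Sarikyan}.

We obtain the sharpness in Theorem \ref{th-main} in a stronger form.

\begin{theorem}
\label{th-stable}
For each $g=2,3,4,5$ there is a Bayle-Sano family of genus $g$ whose very
general member is not stably rational. Exactly five of the fourteen
families have this property. The members of the other nine are rational.
\end{theorem}

For $g=5$ this contradicts the main theorem of \cite{Ch04}, which asserts
that the quotient of a smooth quartic double solid by an involution with
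eight fixed points is rational. Our argument is short and is given in
full in \S\ref{sect-exa}. Nothing below depends on \cite{Ch04}. For the
Bayle-Sano threefolds we claim as new only the statement on
\emph{stable} rationality.

The proof of Theorem \ref{th-main} does not need a biregular
classification of non-terminal Fano-Enriques threefolds, and it does not
give one. Nor do we decide which individual singular threefolds are
rational among the special ones and those of genus at most $4$. From
\cite{P05}, \cite{P07} we take the equivariant minimal model program on
the canonical cover and the idea of projecting to a system of uniruled
surfaces. The new ingredients are a degree bound for non-rational conic
bundles (Proposition \ref{prop-conic}) and the analysis of projections
from centers of any dimension (Proposition \ref{prop-proj}).

\section{Preliminaries}
We work over $\CC$. The connectedness lemma and inversion of adjunction
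are used in the form given in \cite[Ch. 17]{Utah}.

\subsection{}
\label{facts}
We need the following known results.
\begin{enumerate}
\item
A smooth projective geometrically rational surface over $\CC(t)$ with
$K^2\ge5$ is rational over $\CC(t)$ (see \cite[\S 4]{Isk}). If it is a
del Pezzo surface, then its quotient by any finite group is also rational
\cite{Trepalin}.
\item
In a flat projective family of klt threefolds, a specialization of
rational fibres is rational (\cite{dFF}; see \cite[\S 4]{Totaro}).
\item
Let $B$ be a smooth projective rational surface. Taking residues
identifies $\Br(\CC(B))[2]$ with the set of finite collections of
connected double covers of (normalizations of) distinct curves on $B$
such that an even number of branch points lies over each point of $B$
\cite[Th. 1]{AM}. In particular, no connected component of the
ramification curve is a normal crossing tree of smooth rational curves.
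\end{enumerate}

\subsection{}
Let $(U,A)$ be a Fano-Enriques threefold of genus $g$. The class $K_U+A$
defines a double cover $V\to U$, \'etale in codimension one, with Galois
involution $\tau$. Then $V$ is a Fano threefold with canonical Gorenstein
singularities. Put $\LLL:=|-K_V|$. We have
\[
(-K_V)^3=4g-4,\qquad \dim\LLL=2g.
\]
The preimage $S\in\LLL$ of $A$ is a K3 surface with Du Val singularities,
so the pair $(V,S)$ is canonical. As $U$ is Gorenstein along $A$, the
involution acts freely on $S$, and hence on its minimal resolution
$\Sigma$. In particular, $\Sigma$ contains no invariant tree of rational
curves.

The system $\LLL$ is base point free. Indeed, it restricts to a complete
system on $S$. If this system had base points, its fixed part on $\Sigma$
would be one smooth rational curve \cite{SD}, and this curve would be
invariant.

\subsection{Models}
Fix a $\QQ$-factorial terminal modification $U'\to U$. Let $W\to U'$ be
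the double cover defined by the pull-back of $K_U+A$. It is \'etale in
codimension one. The variety $W$ is terminal and Gorenstein, and $W\to V$
is crepant.

Let $X$ be a projective $\QQ$-factorial terminal threefold, and let
$U'\dashrightarrow X$ be a birational map which extracts no divisors. We
call the normalization $Y$ of $X$ in $\CC(V)$ a \textit{model}. Thus
$X=Y/\tau$. We write $\LLL_Y$ and $S_Y$ for the birational transforms of
$\LLL$ and $S$.

A step of the MMP on $X$, or equivalently of the $\tau$-equivariant MMP
on $Y$, leads to a model. So does every small $\QQ$-factorial
modification of $U'$. Indeed, for a general $G\in|-mK_{U'}|$, $m\gg0$,
the pair $(U',G/m)$ is terminal, and $K_{U'}+G/m\equiv0$, so such a
modification is crepant for this pair.

\begin{lemma}[cf. {\cite[\S 5]{P07}}]
\label{lemma-model}
Let $Y$ be a model and let $X=Y/\tau$.
\begin{enumerate}
\item
The variety $Y$ is terminal, and $\tau$ has finitely many fixed points on
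it.
\item
We have $\LLL_Y\subset|-K_Y|$, and $(Y,\LLL_Y)$ has the same
discrepancies as $W$.
\item
The surface $S_Y$ has Du Val singularities and minimal resolution
$\Sigma$, and $\tau$ acts on it freely.
\item
Let $X\to B$ be a Mori fibre space with $\dim B>0$, and let
$Y\to Z\to B$ be the Stein factorization. Then $Z\to B$ has degree $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By purity, $Y\to X$ is \'etale over the smooth locus. This gives (1). It
also gives (4), because a general fibre of $X\to B$ is simply connected
and lies in the smooth locus.

The map $W\dashrightarrow Y$ is crepant for $K+\LLL\sim0$ and for
$K+S\sim0$. Since $\LLL_W$ is free, we get (2). Further, $(Y,S_Y)$ is
canonical, so $S_Y$ is a K3 surface with Du Val singularities. The
preimage on $\Sigma$ of a fixed point would be a fixed point or an
invariant tree of rational curves. This proves (3).
\end{proof}

\subsection{}
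\label{not-res}
We denote by $\hat V\to W$ an equivariant resolution. We replace it by a
higher one whenever we need a rational map to be a morphism. Let $M$ be
the pull-back of $-K_V$ and let $\hat L\in|M|$ be a general member. Then
\[
K_{\hat V}+M\sim\Gamma,
\]
where $\Gamma$ is effective and its components are exactly the
exceptional divisors of $\hat V\to W$. The image $L\subset W$ of $\hat L$
is a smooth K3 surface in the smooth locus of $W$.

\begin{lemma}
\label{lemma-fib}
Let $\psi\colon\hat V\to T$ be an equivariant surjective morphism with
connected fibres onto a normal projective variety, and let $P$ be a
general fibre.
\begin{enumerate}
\item
If $\psi$ is birational and contracts $\Gamma$, then some model,
isomorphic to $W$ in codimension one, maps to $T$ regularly.
\item
If $\dim T=2$ and $\Gamma\cdot P=0$, then there is a model $Y$ such that
$Y/\tau$ is a Mori fibre space over a surface.
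\item
If $\dim T=1$ and $P\cap\hat L$ is an elliptic curve, then there is a
model $Y$ such that $Y/\tau$ is a Mori fibre space over a surface or over
$T/\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the pull-back of a general very ample divisor on $T/\tau$. Its
image $N_W$ on $W$ comes from a movable divisor on $U'$. By \cite{BCHM}
the variety $U'$ is a Mori dream space. So this divisor becomes semiample
on a small $\QQ$-factorial modification $U''$ of $U'$.

A section of $kN_W$ is a section of $kN+m\Gamma$ for some $m$. In case
(1) it is therefore a section of $kN$. So the ample model of $N_W$ is
$T$, as required.

In case (2) we have $\Gamma|_P=0$. In case (3) adjunction gives
$\Gamma\cdot M\cdot P=0$, so $\Gamma|_P$ has negative definite support.
In both cases $h^0(P,m\Gamma)=1$. Hence the ample model is birational to
$T$, and we get a morphism $U''\to B'$ with $B'$ birational to $T/\tau$.
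It remains to run the MMP on $U''$ over $B'$.
\end{proof}

The next lemma is known; see \cite{CF}, \cite{Mella},
\cite[Lemma 3.4]{P05}. It holds with or without an involution.

\begin{lemma}
\label{lemma-sharp}
Let $\HHH$ be a linear system of Cartier divisors on a terminal threefold
$Y$. Assume that its base locus is finite and that its general member $H$
is smooth. Then every step of the $(K+\HHH)$-MMP is $K$-negative and
preserves these properties.
\end{lemma}

\begin{proof}
The divisor $H$ is nef, so the extremal ray $R$ is $K$-negative. If
$H\cdot R=0$, then $H$ descends to a Cartier divisor and no contracted
curve contains a base point. So Bertini's theorem applies.

Let $H\cdot R>0$. Then $-K_Y\cdot C>1$ for every contracted curve $C$, so
no fibre is one-dimensional \cite[(2.3.2)]{Mori}. Thus a divisor is
contracted to points. The new pair $(Y',H')$ is canonical, so $H'$ is
normal. Since $-K_H$ is ample over $H'$, the surface $H'$ is smooth.
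Consider the local cyclic cover of $Y'$ defined by $H'$. The preimage of
$H'$ is normal, and it is \'etale over a punctured neighborhood in $H'$.
Hence the cover is trivial, and $H'$ is Cartier.
\end{proof}

\section{Examples}
\label{sect-exa}
In this section we prove Theorem \ref{th-stable}. We use the
specialization method of Voisin \cite{Voisin} and of Colliot-Th\'el\`ene
and Pirutka \cite{CTP}. As in \cite{AM} and \cite{HKT}, the special fibre
is birationally a conic bundle with reducible discriminant.

\subsection{}
\label{families}
Consider the following irreducible families of threefolds $V$ with an
involution $\tau$.
\begin{itemize}
\item[$g=2$:]
Intersections in $\PP(1^5,2)$ given by invariant forms of degrees $2$ and
$4$, where $\tau$ acts with signs $(+,+,+,-,-;-)$.
\item[$g=3$:]
Intersections in $\PP^6$ given by three invariant quadratic forms, where
$\tau$ acts with signs $(+,+,+,+,-,-,-)$.
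\item[$g=4$:]
Varieties $\{\ell=\epsilon y,\ x^2-y^2=f\}\subset\Proj R[x,y]$. Here $R$
is the coordinate ring of the Segre variety $(\PP^1)^3$, and
$\deg x=\deg y=1$. The involution acts on each factor by
$(u_0,u_1)\mapsto(u_0,-u_1)$, and it sends $(x,y)$ to $(x,-y)$. The form
$\ell\in R_1$ is anti-invariant and $f\in R_2$ is invariant.
\item[$g=5$:]
The varieties \eqref{eq-special}.
\end{itemize}
For $g=4$ and $\epsilon\ne0$ we get a double cover of $(\PP^1)^3$. In
each case a general $V$ is smooth and $\tau$ has eight fixed points on
it. The quotients form four of the Bayle-Sano families.

\subsection{}
Each family contains a member of the form
\[
V_0=\{x^2-y^2=\delta_1\delta_2\}\subset
\Proj\Bigl(\bigoplus_{k\ge0} H^0(Z,-kK_Z)\Bigr)[x,y].
\]
Here $x$ and $y$ have degree $1$, and $\tau(x,y)=(x,-y)$. The surface $Z$
is a smooth del Pezzo surface of degree $2g-2$ on which $\tau$ has four
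fixed points. For $g=2,3,4,5$ it is, respectively,
\begin{itemize}
\item
a general invariant quartic in $\PP(1^3,2)$, with signs $(+,+,-;-)$;
\item
a general intersection of two invariant quadrics in $\PP^4$, with signs
$(+,+,+,-,-)$;
\item
the surface $\{\ell=0\}\subset(\PP^1)^3$ for general $\ell$;
\item
the quadric $\{z_0z_1=z_2z_3\}\subset\PP^3$.
\end{itemize}
In the last two cases we put $\epsilon=0$.

The quotient $B:=Z/\tau$ is a del Pezzo surface with four nodes. We take
$\delta_1$, $\delta_2$ to be general elements of
$H^0(B,-K_B)=H^0(Z,-K_Z)^\tau$. They define smooth elliptic curves
$C_1,C_2\subset B$ which avoid the nodes and meet transversally. The
preimage of $C_i$ on $Z$ is ample, so it is a connected \'etale double
cover of $C_i$.

\begin{lemma}
\label{lemma-AM}
A resolution of $U_0:=V_0/\tau$ has non-trivial Brauer group.
\end{lemma}

\begin{proof}
Write $\CC(Z)=\CC(B)(\sqrt t)$. Then $\CC(U_0)$ is the function field of
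the conic $\xi^2-t\eta^2=\delta_1/\delta_2$ over $\CC(B)$, where
$\xi=x/\delta_2$ and $\eta=y/(\delta_2\sqrt t)$. The Brauer class of this
conic is $\alpha=(t,\delta_1/\delta_2)$.

Let $B'\to B$ be the blowup of the nodes and of $C_1\cap C_2$. The
function $t$ has odd order only along the four curves over the nodes, and
on these $\delta_1/\delta_2$ is a non-zero constant. The divisor of
$\delta_1/\delta_2$ is the difference of the proper transforms $C_1'$ and
$C_2'$. So $\alpha$ is ramified exactly along the disjoint curves $C_1'$
and $C_2'$, and its residues are the \'etale covers described above.

By \ref{facts}(3) we can write $\alpha=\beta_1+\beta_2$, where $\beta_i$
is ramified exactly along $C_i'$. The kernel of
$\Br\CC(B)\to\Br\CC(U_0)$ is $\{0,\alpha\}$. Hence $\beta_1$ and
$\beta_2$ have the same image $\beta$, and $\beta\ne0$. The center on
$B'$ of any divisorial valuation of $\CC(U_0)$ lies on at most one of the
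curves $C_i'$. Therefore $\beta$ is unramified.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-stable}]
The threefold $V_0$ has ordinary double points where
$x=y=\delta_1=\delta_2=0$. Its only other singularities are two vertices,
interchanged by $\tau$, near which it is the anticanonical cone over $Z$.
The involution has eight fixed points, all of them smooth. So $U_0$ has
isolated singularities, and each of them is resolved by one smooth
rational exceptional surface. This resolution is universally
$\mathrm{CH}_0$-trivial \cite[Prop. 1.8]{CTP}.

By Lemma \ref{lemma-AM} and the specialization theorem
\cite[Th. 1.14, Th. 2.3]{CTP}, a very general quotient $V/\tau$ in each
family of \ref{families} is not stably rational. (Its non-rationality
also follows from Lemma \ref{lemma-AM} and \ref{facts}(2).)

There are three more Bayle-Sano families with $g\le5$. In the first, $V$
is the blowup of a quartic double solid along an elliptic curve. Its very
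general member is birational to a very general special threefold, so it
is not stably rational. In the second, $V$ is the product of $\PP^1$ and
a del Pezzo surface. The projection to the surface has an invariant
section, so $V/\tau$ is rational. In the third, $V$ is the blowup of an
intersection of two quadrics along an elliptic curve, and $V/\tau$ is
birational to a Bayle-Sano threefold of genus $9$. Finally, the members
of the seven families with $g\ge6$ are rational \cite{Ch97}.
\end{proof}

\section{Mori fibre spaces}
\label{sect-mfs}

\subsection{}
\label{assumption}
In this section and the next one we assume that $g\ge5$, so that
$M^3\ge16$, and that $U$ \emph{is neither rational nor special}.

\begin{proposition}
\label{prop-gor}
No model is a Gorenstein Fano threefold.
\end{proposition}

\begin{proof}
Suppose that $Y$ is such a model. By Lemma \ref{lemma-model}, the
quotient $X=Y/\tau$ is a terminal Fano-Enriques threefold of some genus
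$g'\ge g$. By \cite{Minagawa} it deforms to a Bayle-Sano threefold $X_t$,
and the canonical cover $Y_t$ of $X_t$ is a smoothing of $Y$. By
\ref{facts}(2) we may assume that $X_t$ is not rational. The list in the
proof of Theorem \ref{th-stable} then shows that $g'=5$ and that $Y_t$ is
a quartic double solid.

Thus $g=g'$, so $\LLL_Y$ is the complete system $|-K_Y|$. This system is
free and ample, whence $Y\simeq V$. By \cite{JR} the class $K_Y$ is
divisible by $2$ in $\Pic Y$. So $Y=\{y^2=f(z)\}\subset\PP(1^4,2)$
\cite{Shin}. Make $\tau$ diagonal. Since its fixed locus is finite, it
changes the sign of $y$ and of exactly two of the $z_i$. So $U$ is
special, a contradiction.
\end{proof}

\begin{proposition}
\label{prop-conic}
There is no model $Y$ such that $X=Y/\tau$ is a Mori fibre space over a
surface.
\end{proposition}

Suppose that $X\to B$ is one, and let $\pi\colon Y\to Z$ be as in Lemma
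\ref{lemma-model}(4). Outside a finite subset of $B$, the morphism
$X\to B$ is a conic bundle with smooth total space and reduced fibres.
Hence $Z\to B$ is \'etale in codimension one. The surface $B$ has Du Val
singularities \cite[Th. 1.2.7]{MP}, and therefore so does $Z$. Let
$\tilde Z\to Z$ be the minimal resolution.

\begin{claim}
There is an equivariant birational morphism $\tilde Z\to\FF_e$ with
$e\ne1$. The involution has finitely many fixed points on $\FF_e$. It
preserves each ruling and acts non-trivially on its base.
\end{claim}

\begin{proof}
A curve of fixed points on $\tilde Z$ would give a divisor over $B$ with
discrepancy $-1/2$. So the fixed locus is finite, and it stays finite on
an equivariant minimal model of $\tilde Z$. By the holomorphic Lefschetz
formula there are four fixed points on this minimal surface. By the
topological one, the trace of $\tau$ on its Picard group is $2$. The
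invariant Picard number is at most $2$. So the Picard number is $2$, and
$\tau$ acts trivially on the Picard group. A trivial action on the base
of a ruling would give a curve of fixed points.
\end{proof}

Let $\alpha\in\Br\CC(B)$ be the class of the generic fibre of $X\to B$.
Let $\Delta\subset\FF_e$ be the union of the curves whose valuation,
restricted to $\CC(B)$, is ramified for $\alpha$. Let
$\psi\colon\hat V\to\FF_e$ be the induced morphism, and put
$C:=\psi_*(\hat L_1\cdot\hat L_2)$ for general $\hat L_1,\hat L_2\in|M|$.

\begin{claim}
\label{claim-eff}
The class $-4K_{\FF_e}-\Delta-C$ is effective.
\end{claim}

\begin{proof}
Let $\Delta_Z$ be the discriminant of $\pi$. It is the preimage of the
discriminant of $X\to B$. Let $L_i\in\LLL_Y$ be the image of $\hat L_i$.
The standard formula for conic bundles gives
\[
D:=\pi_*(L_1\cdot L_2)+\Delta_Z\sim-4K_Z.
\]
Indeed, put $c_1=c_1(\pi_*\OOO(-K_Y))$. Outside a finite set the two
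summands are linearly equivalent to $c_1-K_Z$ and $-c_1-3K_Z$.

So $D$ is an effective Cartier divisor, and its pull-back $\tilde D$ lies
in $|-4K_{\tilde Z}|$. The divisor $\tilde D$ contains the proper
transform of $D$ and all exceptional curves over points of $\Delta_Z$.
The class $\alpha$ is unramified along the other exceptional curves.
Indeed, over the corresponding point of $B$ its ramification curve on a
resolution would lie in an isolated tree of rational curves, contrary to
\ref{facts}(3). Hence the image of $\tilde D$ on $\FF_e$ contains
$\Delta+C$.
\end{proof}

Let $l$ be the class of a fibre of $\FF_e$ and let $\sigma$ be a minimal
section. Put $c:=\sigma+el$. The classes $l$ and $c$ are nef.

\begin{claim}
\label{claim-delta}
We have $\Delta\cdot l\ge4$. Moreover, $\Delta\cdot c\ge4$ if $e=0$, and
$\Delta\cdot c\ge3e+2$ if $e\ge2$.
\end{claim}

\begin{proof}
The ruling gives a map $X\dashrightarrow\PP^1/\tau$. Its generic fibre is
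birational to a conic bundle surface with $\Delta\cdot l$ singular
geometric fibres, that is, with $K^2=8-\Delta\cdot l$. So
$\Delta\cdot l\ge4$ by \ref{facts}(1). If $e=0$, the same applies to the
second ruling.

Let $e\ge2$. It suffices to show that $\Delta\cdot\sigma\ge2-e$, and we
may assume that $\sigma\subset\Delta$. The residue of $\alpha$ along the
rational curve $\sigma/\tau$ has at least two branch points. We claim
that each of them lies on another component of $\Delta/\tau$. At a smooth
point of $\FF_e/\tau$ this follows from \ref{facts}(3). Suppose that the
point is a node and lies on no other component. By \ref{facts}(3) the
residue along the exceptional curve over the node would then have exactly
one branch point, which is absurd. Thus $(\Delta-\sigma)\cdot\sigma\ge2$.
\end{proof}

\begin{claim}
\label{claim-eq}
We have $g=5$ and $e\in\{0,2\}$, and
$M|_{\hat L}\sim-\psi^*K_{\FF_e}|_{\hat L}$.
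\end{claim}

\begin{proof}
Put $s:=c-\frac e2l$, $d:=C\cdot l$ and $d':=C\cdot s$. The morphism
$\hat L\to\FF_e$ has degree $2$. So the pull-backs of $l$ and $s$ to
$\hat L$ are isotropic, and their product is $2$. The Hodge index theorem
gives
\[
16\le M^3\le dd',
\]
and $M^3=dd'$ only if $M|_{\hat L}\equiv\frac12\psi^*(d'l+ds)$.

We have $d\ge2$, because $\hat L$ is not covered by rational curves. By
Claims \ref{claim-eff} and \ref{claim-delta} we have $d\le4$. If $e=0$,
then also $d'\le4$. If $e\ge2$, then
\[
C\cdot c\le4(e+2)-(3e+2)=e+6,\qquad dd'\le d(6+e-ed/2).
\]
For $d=2,3,4$ the last bound equals $12$, $18-3e/2$ and $24-4e$. So in
all cases $M^3=16$, $d=d'=4$ and $e\in\{0,2\}$. It remains to note that
$2l+2s=-K_{\FF_e}$ and that $\hat L$ is simply connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-conic}]
The class $-\frac12K_{\FF_e}$ maps $\FF_e$ onto a quadric
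$Q=\{q(z)=0\}\subset\PP^3$. Let $H\in\Cl V$ be the class of the proper
transform of a general hyperplane section of $Q$. For a general
$L_V\in\LLL$ the restriction $\Cl V\to\Cl L_V$ is injective
\cite[Th. 1]{RS}. So Claim \ref{claim-eq} gives $-K_V\sim2H$.

The K3 surface $L_V$ is a finite double cover of $Q$. Its graded ring
with respect to $H$ is $\CC[z_0,\dots,z_3,w]/(q,\,w^2-f_4(z))$. By
Kawamata-Viehweg vanishing and duality, $H^1(V,kH)=0$ for all $k$. Hence
this ring is the quotient of $\bigoplus H^0(V,kH)$ by the equation of
$L_V$, which has degree $2$. Therefore
\[
V=\{q(z)=F(z,x,y)=0\}\subset\PP(1,1,1,1,2,2),
\]
where $F$ has degree $4$ and $F(0,x,y)\ne0$. We may assume that $\tau$ is
diagonal and that $F$ is semi-invariant. Since $\tau$ has finitely many
fixed points on $Q$, it changes the sign of exactly two of the $z_i$, and
$q$ is invariant.

The generic fibre of $V\dashrightarrow Q$ is the conic $F=0$. Its points
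at infinity are the roots of $F(0,x,y)$. An invariant root would give a
rational section of $X\to B$, and then $U$ would be rational. So there
are two roots, and $\tau$ interchanges them. Thus we may assume that
$\tau(x,y)=(x,-y)$ and $F(0,x,y)=x^2-y^2$. Completing the squares, we
obtain \eqref{eq-special} with $\epsilon=0$. This contradicts
\ref{assumption}.
\end{proof}

\begin{proposition}
\label{prop-pencil}
Let $\hat V\to\PP^1$ be an equivariant surjective morphism with connected
fibres, and let $P$ be a general fibre. If $P\cap\hat L$ is an elliptic
curve, then $|M-3P|=\emptyset$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma-fib}(3) and Proposition \ref{prop-conic}, there is a
model $Y\to\PP^1$ such that $X\to\PP^1/\tau$ is a Mori fibre space. By
Lemma \ref{lemma-model}(4) the two fibrations have the same general fibre
$F$. By \ref{facts}(1) we have $K_F^2\le4$. The smooth curve $S_Y\cap F$
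maps isomorphically to a fibre of an elliptic pencil on the Enriques
surface $\Sigma/\tau$. The class of such a fibre is divisible by $2$.
Hence $K_F^2=-K_Y\cdot S_Y\cdot F$ is even, so it is $2$ or $4$.

Suppose that $|M-3P|\ne\emptyset$. Then $|-K_Y-3F|$ contains an invariant
divisor $D$. The Picard group of the generic fibre of $X$ is generated by
the canonical class. So the curve $D_F:=D|_F\in|-K_F|$ is reduced, and
all its components have the same degree. In particular, their number is
not three. Being a reduced anticanonical curve, $D_F$ therefore has only
nodes, or has exactly one singular point, a cusp or a tacnode.

In the latter case the log canonical threshold of $D_F$ is at least
$3/4$. The singular points trace out an invariant section of $Y\to\PP^1$.
This section contains a fixed point, so it does not lie in $S_Y$. It
follows that in all cases the pair $(F,\frac23D_F+\frac13S_Y|_F)$ is klt.

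Since $-K_Y$ is big, there is an effective $\QQ$-divisor $N$ such that
$-K_Y-N$ is ample. Take two general fibres $F_1$, $F_2$ and put
\[
\Theta:=\tfrac23D+\bigl(\tfrac13-\lambda\bigr)S_Y+\lambda N+F_1+F_2,
\qquad 0<\lambda\ll1.
\]
Then $-(K_Y+\Theta)\equiv\lambda(-K_Y-N)$ is ample. The non-klt locus of
$(Y,\Theta)$ contains $F_1$ and $F_2$, and it does not dominate $\PP^1$.
This contradicts the connectedness lemma.
\end{proof}

\begin{corollary}
\label{cor-bir}
The system $|M|$ defines a birational morphism.
\end{corollary}

\begin{proof}
Otherwise its image in $\PP^{2g}$ has the minimal degree $2g-2\ge8$, and
the morphism has degree $2$. So the image is a rational normal scroll of
type $(a_1,a_2,a_3)$ with $\sum a_i\ge8$. Its unique pencil of planes
gives, after Stein factorization, an equivariant morphism
$\hat V\to\PP^1$. A fibre $P$ satisfies $M^2\cdot P\le2$. Since some
$a_i$ is at least $3$, we have $|M-3P|\ne\emptyset$. By the Hodge index
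theorem, the image of $P\cap\hat L$ on the K3 surface $L$ has square
zero. So $P\cap\hat L$ is elliptic, contrary to Proposition
\ref{prop-pencil}.
\end{proof}

\section{Projections}
We keep the assumption \ref{assumption} and prove the following.

\begin{proposition}
\label{prop-proj}
Let $D$ be a reduced divisor on $W$ with one or two components. If its
linear equivalence class is $\tau$-invariant, then $h^0(W,-K_W-D)\le4$.
\end{proposition}

\subsection{Construction}
Suppose that $h^0(W,-K_W-D)=n+1$ with $n\ge4$. We may assume that the
moving part of $|-K_W-D|$ becomes a free system $|H|$ on $\hat V$. Then
$M\sim H+\Theta$, where $\Theta$ is effective and its image on $W$
contains $D$. Since $\Gamma$ is exceptional over $W$, we have
\begin{equation}
\label{eq-H}
h^0(H+\Gamma)=h^0(H)=n+1,
\end{equation}
and $K_{\hat V}+H\sim\Gamma-\Theta$ is not pseudoeffective. Let
$\psi\colon\hat V\to T$ be the Stein factorization of the morphism
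defined by $|H|$. It is equivariant. Let $P$ be a general fibre.

Let $h$ be the push-forward of $H|_{\hat L}$ to the K3 surface $L$. We
have $h^1(W,\OOO_W(-D))=h^0(\OOO_D)-1\le1$. Hence
\[
2+h^2/2\le h^0(L,h)\le h^0(L,(-K_W-D)|_L)\le n+2.
\]
This gives
\begin{equation}
\label{eq-h}
M\cdot H^2\le h^2\le2n.
\end{equation}
We distinguish cases by the dimension of $T$.

\subsection{Case: $\dim T=1$}
Then $T\simeq\PP^1$ and $H\sim nP$. So $h=np$, where $p$ is the image of
the irreducible curve $P\cap\hat L$. By \eqref{eq-h} we have $p^2=0$, so
this curve is elliptic. Since $M-nP$ is effective, this contradicts
Proposition \ref{prop-pencil}.

\subsection{Case: $\dim T=2$}
A non-degenerate surface in $\PP^n$ has degree at least $n-1$. So
\eqref{eq-h} gives $M\cdot P\le2n/(n-1)<3$. By Corollary \ref{cor-bir}
the curve $P$ is rational. Then $0\le\Gamma\cdot P=M\cdot P-2\le0$. By
Lemma \ref{lemma-fib}(2) this contradicts Proposition \ref{prop-conic}.

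\subsection{Case: $\dim T=3$}
Let $C$ be the intersection of two general members of $|H|$. It is a
smooth irreducible curve, and $h^0(C,H)\ge n-1$.

\begin{claim}
\label{claim-crep}
If $C$ has genus at most $5$, then $\psi$ contracts $\Gamma$.
\end{claim}

\begin{proof}
We have $H^0(K_{\hat V}+H)=H^1(K_{\hat V}+H)=0$. Restrict
$H+\Gamma\sim K_{\hat V}+\hat L+H$ to $\hat L$. By \eqref{eq-H} and
Riemann-Roch,
\[
n+1=h^0(\hat L,K_{\hat L}+H)\ge2+\tfrac12M\cdot H^2.
\]
Thus $M\cdot H^2\le2n-2$.

Suppose that $H^1(C,H)\ne0$. Then $n-1\le h^0(C,H)\le5$, and
$H^3\ge2n-4$ by Clifford's theorem. The Khovanskii-Teissier inequality
$(M\cdot H^2)^3\ge M^3\,(H^3)^2$ now gives $(n-1)^3\ge8(n-2)^2$. This is
false for $n=4,5,6$.

So $H^1(C,H)=0$. Riemann-Roch on $C$ gives
\[
n-1\le h^0(C,H)=-\tfrac12K_{\hat V}\cdot H^2.
\]
Therefore $\Gamma\cdot H^2=K_{\hat V}\cdot H^2+M\cdot H^2\le0$, which
proves the claim.
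\end{proof}

Now we run the equivariant $(K+H)$-MMP. If $C$ has genus at most $5$, we
start from the model provided by Claim \ref{claim-crep} and Lemma
\ref{lemma-fib}(1). Otherwise we start from $\hat V$. In both cases $|H|$
is free at the start, so Lemma \ref{lemma-sharp} applies. We end with an
equivariant Mori fibre space $Y\to Z$ such that $H$ is Cartier and both
$H$ and $-(K_Y+H)$ are ample over $Z$. The genus of $C$ is at most the
sectional genus $\gamma$ of $(Y,H)$. Hence
\begin{equation}
\label{eq-model}
\text{if $\gamma\le5$, then $Y$ is a model.}
\end{equation}

\begin{claim}
The base $Z$ is a point.
\end{claim}

\begin{proof}
If $\dim Z=2$, then $H$ has degree $1$ on a general fibre. An invariant
member of $|H|$ contains an invariant rational section. So $U$ is
birational to $\PP^1\times(Z/\tau)$, which is rational.

If $\dim Z=1$, then a general fibre is $\PP^2$ or a quadric. If $\tau$
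acts non-trivially on $Z$, the generic fibre of $Y/\tau\to Z/\tau$ is a
form of this surface. Otherwise it is a quotient of such a form. In both
cases $U$ is rational by \ref{facts}(1).
\end{proof}

Thus $Y$ is a terminal Fano threefold with $-K_Y\equiv rH$, where $r>1$.
Below we use that the quotient of a weighted projective space by a
diagonal involution is toric, hence rational.

Suppose that $Y$ is Gorenstein. Then $Y\simeq\PP^3$, or $Y$ is a quadric,
or $r=2$. An involution of a terminal quadric has a smooth fixed point,
and we can project from it to $\PP^3$. So in the first two cases $U$ is
rational. If $r=2$, then $\gamma=1$, and \eqref{eq-model} contradicts
Proposition \ref{prop-gor}.

Suppose that $Y$ is not Gorenstein. By \cite{Sano96}, either
$Y\simeq\PP(1,1,1,2)$ and $U$ is rational, or $Y$ is one of the
hypersurfaces
\begin{itemize}
\item
$Y_6\subset\PP(1,1,2,3,I)$ with $2\le I\le6$;
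\item
$Y_4\subset\PP(1,1,1,2,I)$ with $I=2,3$;
\item
$Y_3\subset\PP(1,1,1,1,I)$ with $I=2$.
\end{itemize}
Here $H=\OOO(I)$ and $-K_Y=\OOO(I+1)$. The class $\OOO(1)$ is invariant,
so we may assume that $\tau$ is diagonal. If $2I$ exceeds the degree, the
equation is linear in the last variable. This variable does occur,
because $Y$ is terminal. So $Y$ is equivariantly birational to a weighted
projective space, and $U$ is rational.

Three cases remain, with $\gamma=2,3,4$. By \eqref{eq-model} and Lemma
\ref{lemma-model}, the fixed locus of $\tau$ is finite and is disjoint
from the base locus of $|-K_Y|$. We show that this is impossible (cf.
\cite[\S 5]{P07}).

\textit{The case $Y_6\subset\PP(1,1,2,2,3)$.} The equation cuts out an
invariant divisor of degree $3$ on the line $\PP(2,2)$. One of its points
is fixed, and all of them are base points of $|-K_Y|$.

\textit{The case $Y_4\subset\PP(1,1,1,2,2)$.} Denote the coordinates by
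$x_0,x_1,x_2,w_1,w_2$. The points of $Y$ on the line $\PP(2,2)$ are base
points of $|-K_Y|$. So $\tau$ acts on $w_1$ and $w_2$ with opposite
signs. Say $w_1$ is invariant. Two of the $x_i$, say $x_0$ and $x_1$,
have the same sign. Then the surface $\{x_2=w_2=0\}$ is fixed pointwise,
and it meets $Y$ in infinitely many points.

\textit{The case $Y_6\subset\PP(1,1,2,3,3)$.} Denote the coordinates by
$x_0,x_1,v,w_1,w_2$. The points of $Y$ on the line $\PP(3,3)$ are base
points of $|-K_Y|$, so they are not fixed. Hence $w_1$ and $w_2$ have
opposite signs, and the equation contains $w_1^2$. In particular, it is
invariant. It also contains $v^3$, because $\OOO(3)$ is Cartier. So $v$
is invariant. We may assume that $x_0$ has the same sign as $w_1$. Then
the surface $\{x_1=w_2=0\}$ is fixed pointwise, and it meets $Y$ in
infinitely many points.

This completes the proof of Proposition \ref{prop-proj}.

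\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th-main}]
The bound is attained by Theorem \ref{th-stable}. Suppose that $U$
satisfies \ref{assumption}. The MMP on $U'$ gives a model $Y$ and a Mori
fibre space $Y/\tau\to B$. By Proposition \ref{prop-conic} we have
$\dim B\le1$.

Let $\dim B=1$, and let $F$ be a general fibre of the morphism $Y\to Z$
from Lemma \ref{lemma-model}(4). By \ref{facts}(1) we have $K_F^2\le4$,
so $h^0(F,-K_F)\le5$. Let $D\subset W$ be the proper transform of $F$.
Its class is invariant, and
\[
h^0(W,-K_W-D)\ge2g+1-5\ge6.
\]
This contradicts Proposition \ref{prop-proj}.

So $B$ is a point. By Proposition \ref{prop-gor} there is a point
$O\in Y$ of index $r>1$. By \cite{Kawamata} there is a divisor $E$ over
$O$ with discrepancy $1/r$. Every member of $\LLL_Y$ passes through $O$,
so it has multiplicity at least $1/r$ along $E$. By Lemma
\ref{lemma-model}(2) the discrepancy of $E$ with respect to $W$ is at
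most $0$. Thus $E$ is a divisor on $W$. A member of $|-K_W|$ contains $E$
exactly when its transform on $Y$ has multiplicity greater than $1/r$
along $E$.

Let $\mathfrak m$ be the maximal ideal of the index-one cover of $(Y,O)$.
Local sections of $\OOO(-K_Y)$ are the elements of $\mathfrak m$ of one
fixed non-trivial character. Those lying in $\mathfrak m^2$ have
multiplicity at least $2/r$ along $E$. By the classification of terminal
singularities \cite[\S 6]{Reid}, each character occurs in
$\mathfrak m/\mathfrak m^2$ at most three times. So $E$ imposes at most
three conditions on $|-K_W|$, and the same holds for $\tau E$. For
$D:=E\cup\tau E$ we get
\[
h^0(W,-K_W-D)\ge2g+1-6\ge5.
\]
This again contradicts Proposition \ref{prop-proj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Pull back the system of hyperplane sections to a resolution of $X$ and
run the $(K+H)$-MMP. By Lemma \ref{lemma-sharp} we obtain a terminal
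threefold $X'$ with a smooth, nef and big Cartier divisor $H$ birational
to an Enriques surface.

Suppose that $X'$ is a Mori fibre space for $K+H$. Since $H$ is not
uniruled, the base is a surface and $H$ has degree $1$ on a general
fibre. In this case $X$ is a scroll.

Otherwise $K_{X'}+H$ is nef. Then $H$ is a minimal Enriques surface, so
$(K_{X'}+H)\cdot H^2=0$. As $H$ is nef and big, $K_{X'}+H\equiv0$. Hence
$-K_{X'}$ is nef and big, and $K_{X'}+H$ is a torsion class. The
corresponding cyclic cover is \'etale and connected over $H$, so this
class has order $2$. Thus the anticanonical model of $X'$ is a
Fano-Enriques threefold $(U,A)$. The system $|A|$ defines a birational
map, and $g=\dim|A|\ge N\ge5$.

On a special threefold the involution $y\mapsto-y$ preserves every member
of $|A|$, so there the map defined by $|A|$ is not birational. Therefore
$U$ is not special, and it is rational by Theorem \ref{th-main}.
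\end{proof}

\begin{thebibliography}{99}

\bibitem{Fano}
G.~Fano.
Sulle variet\`a algebriche a tre dimensioni le cui sezioni iperpiane sono
superficie di genere zero e bigenere uno.
{\em Mem. Soc. Ital. Sci. (3)}, 24:41--66, 1938.

\bibitem{Ch96}
I.~A. Cheltsov.
Singularities of three-dimensional varieties possessing an ample
effective divisor which is a smooth surface of Kodaira dimension zero.
{\em Mat. Zametki}, 59(4):618--626, 1996.

\bibitem{P07}
Yu.~G. Prokhorov.
On Fano-Enriques threefolds.
{\em Sb. Math.}, 198(4):559--574, 2007; arXiv:math/0604468.

\bibitem{KLM}
A.~L. Knutsen, A.~F. Lopez, and R.~Mu\~noz.
On the extendability of projective surfaces and a genus bound for
Enriques-Fano threefolds.
{\em J. Differential Geom.}, 88, 2011; arXiv:math/0605750.

\bibitem{Bayle}
L.~Bayle.
Classification des vari\'et\'es complexes projectives de dimension trois
dont une section hyperplane g\'en\'erale est une surface d'Enriques.
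{\em J. Reine Angew. Math.}, 449:9--63, 1994.

\bibitem{Sano95}
T.~Sano.
On classifications of non-Gorenstein $\QQ$-Fano $3$-folds of Fano index $1$.
{\em J. Math. Soc. Japan}, 47(2):369--380, 1995.

\bibitem{Minagawa}
T.~Minagawa.
Deformations of $\QQ$-Calabi-Yau $3$-folds and $\QQ$-Fano $3$-folds of
Fano index $1$.
{\em J. Math. Sci. Univ. Tokyo}, 6(2):397--414, 1999.

\bibitem{Ch97}
I.~A. Cheltsov.
On the rationality of non-Gorenstein $\QQ$-Fano $3$-folds with an integer
Fano index.
{\em Contemp. Math.}, 207:43--50, 1997.

\bibitem{PBV}
L.~Picco Botta and A.~Verra.
The non rationality of the generic Enriques' threefold.
{\em Compositio Math.}, 48:167--184, 1983.

\bibitem{CKPZ}
L.~F. Cavenaghi, L.~Katzarkov, D.~Pomerleano, and Z.~Zhang.
An atomic approach to Shokurov's conic-bundle conjecture.
arXiv:2610.41174.

\bibitem{Sarikyan}
A.~Sarikyan.
On the rationality of Fano-Enriques threefolds.
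arXiv:2208.09296.

\bibitem{Ch04}
I.~A. Cheltsov.
Rationality of an Enriques-Fano threefold of genus five.
{\em Izv. Math.}, 68(3):607--618, 2004.

\bibitem{P05}
Yu.~G. Prokhorov.
On the degree of Fano threefolds with canonical Gorenstein singularities.
{\em Sb. Math.}, 196(1), 2005; arXiv:math/0405347.

\bibitem{Utah}
J.~Koll\'ar, editor.
{\em Flips and abundance for algebraic threefolds}.
Ast\'erisque 211, 1992.

\bibitem{Isk}
V.~A. Iskovskikh.
Factorization of birational maps of rational surfaces from the viewpoint
of Mori theory.
{\em Russian Math. Surveys}, 51(4):585--652, 1996.

\bibitem{Trepalin}
A.~Trepalin.
Quotients of del Pezzo surfaces of high degree.
{\em Trans. Amer. Math. Soc.}, 370:6097--6124, 2018.

\bibitem{dFF}
T.~de Fernex and D.~Fusi.
Rationality in families of threefolds.
{\em Rend. Circ. Mat. Palermo}, 62:127--135, 2013.

\bibitem{Totaro}
B.~Totaro.
Hypersurfaces that are not stably rational.
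{\em J. Amer. Math. Soc.}, 29:883--891, 2016.

\bibitem{AM}
M.~Artin and D.~Mumford.
Some elementary examples of unirational varieties which are not rational.
{\em Proc. London Math. Soc. (3)}, 25:75--95, 1972.

\bibitem{SD}
B.~Saint-Donat.
Projective models of K3 surfaces.
{\em Amer. J. Math.}, 96:602--639, 1974.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon, and J.~McKernan.
Existence of minimal models for varieties of log general type.
{\em J. Amer. Math. Soc.}, 23:405--468, 2010.

\bibitem{CF}
F.~Campana and H.~Flenner.
Projective threefolds containing a smooth rational surface with ample
normal bundle.
{\em J. Reine Angew. Math.}, 440:77--98, 1993.

\bibitem{Mella}
M.~Mella.
$\#$-minimal models of uniruled $3$-folds.
{\em Math. Z.}, 242:687--707, 2002.

\bibitem{Mori}
S.~Mori.
Flip theorem and the existence of minimal models for $3$-folds.
{\em J. Amer. Math. Soc.}, 1:117--253, 1988.

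\bibitem{Voisin}
C.~Voisin.
Unirational threefolds with no universal codimension $2$ cycle.
{\em Invent. Math.}, 201:207--237, 2015.

\bibitem{CTP}
J.-L. Colliot-Th\'el\`ene and A.~Pirutka.
Hypersurfaces quartiques de dimension $3$: non-rationalit\'e stable.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 49:371--397, 2016.

\bibitem{HKT}
B.~Hassett, A.~Kresch, and Yu.~Tschinkel.
Stable rationality and conic bundles.
{\em Math. Ann.}, 365:1201--1217, 2016.

\bibitem{JR}
P.~Jahnke and I.~Radloff.
Terminal Fano threefolds and their smoothings.
{\em Math. Z.}, 269:1129--1136, 2011.

\bibitem{Shin}
K.-H. Shin.
$3$-dimensional Fano varieties with canonical singularities.
{\em Tokyo J. Math.}, 12:375--385, 1989.

\bibitem{MP}
S.~Mori and Yu.~Prokhorov.
On $\QQ$-conic bundles.
{\em Publ. Res. Inst. Math. Sci.}, 44:315--369, 2008.

\bibitem{RS}
G.~V. Ravindra and V.~Srinivas.
The Grothendieck-Lefschetz theorem for normal projective varieties.
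{\em J. Algebraic Geom.}, 15:563--590, 2006.

\bibitem{Sano96}
T.~Sano.
Classification of non-Gorenstein $\QQ$-Fano $d$-folds of Fano index
greater than $d-2$.
{\em Nagoya Math. J.}, 142:133--143, 1996.

\bibitem{Kawamata}
Y.~Kawamata.
The minimal discrepancy of a $3$-fold terminal singularity.
Appendix to V.~V. Shokurov, $3$-fold log flips,
{\em Russian Acad. Sci. Izv. Math.}, 40:95--202, 1993.

\bibitem{Reid}
M.~Reid.
Young person's guide to canonical singularities.
{\em Proc. Sympos. Pure Math.}, 46(1):345--414, 1987.

\end{thebibliography}
\end{document}
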